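\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SA}{\mathrm{SAW}}

\begin{document}

\begin{center}
{\LARGE\textbf{Penalizing the self-avoiding walk}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.6cm}

\noindent\textbf{Abstract:}
We prove a general penalization theorem, at deterministic lengths, for the self-avoiding walk on $\Z^d$ in every dimension $d\geq2$. The weights are arbitrary functionals of the path up to its last visit to a half-space, subject to a stretched exponential bound in the occupation time of that half-space. All the limits are absolutely continuous with respect to a single $\sigma$-finite measure. In particular, a polymer at the interface between two solvents has an infinite-length limit, with finitely many monomers in the poorer solvent, however small the contrast between the solvents.

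\medskip
\noindent\textbf{Keywords:} Penalization, self-avoiding walk, last passage times, Kesten's relation, selective interface.

\section{Introduction}

\subsection{Notation}

Fix $d\geq2$. We write $x=(x^1,\dots,x^d)$ for a point of $\Z^d$, we call $x^1$ its height, and we denote the canonical basis by $e_1,\dots,e_d$. Let $\SA_n$ be the set of nearest-neighbour self-avoiding walks $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_0=0$. Let $c_n$ be its cardinality and $\mu=\lim c_n^{1/n}$. The uniform law on $\SA_n$ is $\Pb_n$, with expectation $\E_n$.

The coordinate process is $X$, its filtration is $(\F_n)$, and $\Pb$ is the law of simple random walk. The length of a path $\gamma$ is $|\gamma|$. The concatenation $\gamma\circ\eta$ is obtained by translating $\eta$ to the end of $\gamma$. We set
$$S_n=\max_{i\leq n}X_i^1,\qquad A_n=\#\{i\leq n:X_i^1\geq0\},\qquad g_n=\max\{i\leq n:X_i^1\geq0\},$$
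and $g=\sup_n g_n$. Note that $S_n<A_n\leq g_n+1$.

A \emph{half-space walk} is a self-avoiding walk whose vertices, apart from the first, all lie strictly below the first. There are $h_n=c_n\Pb_n(g_n=0)$ of them in $\SA_n$. Kesten's law of the infinite half-space walk, recalled in Section 2, is denoted by $\K$. Constants $C$ may change from line to line. They depend only on $d$ and, when a weight is present, on that weight.

\subsection{Motivations}

\begin{defi}
A sequence $(\Gamma_n)$ of non-negative weights satisfies the penalization principle if there is a probability $\Q$ on infinite paths such that, for all $k$ and all $\Lambda\in\F_k$,
$$\frac{\E_n[1_\Lambda\Gamma_n]}{\E_n[\Gamma_n]}\xrightarrow[n\to\infty]{}\Q(\Lambda).$$
\end{defi}

For Brownian motion, limits of this kind were studied by Roynette, Vallois and Yor (see \cite{RY}). Najnudel, Roynette and Yor \cite{NRY} showed that a large family of them is governed by one $\sigma$-finite measure. Salminen and Vallois \cite{SV} and Profeta \cite{Pro} passed to null recurrent diffusions, under assumptions on the L\'evy measure of the inverse local time. The theorems of \cite{Pro} cover general functionals of the path up to a last passage time. They rest on the Markov property, which makes the two sides of that time conditionally independent.

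Polymer measures are a natural next case, and they have no such independence. Najnudel \cite{Naj} constructed the infinite Edwards polymer in dimension one. The infinite self-avoiding walk, which corresponds to $\Gamma_n=1$, exists for $d\geq5$ \cite{Law,HS}. Its existence on $\Z^2$, $\Z^3$ and $\Z^4$ is a classical conjecture. Two modifications are understood in every dimension: the walk with a drift, which is ballistic (see \cite{IV}), and the walk confined to a half-space. For the latter, Lawler, Schramm and Werner \cite{LSW} proved convergence to $\K$, building on Kesten \cite{Kes} and on Madras and Slade \cite{MS}. This is the case $\Gamma_n=1_{\{g_n=0\}}$, and it is the closest earlier result.

Here we allow the walk to use the whole lattice. The basic example is $\Gamma_n=e^{-\varepsilon A_n}$, a polymer between two solvents of contrast $\varepsilon>0$. For undirected walks, this model and its disordered version have been studied through their free energy \cite{MW,BBO}, which only shows that $A_n=o(n)$ in the delocalized phase. Finer path estimates are known for directed models \cite{GT}.

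The difficulty is that the weight does not limit the time spent below the interface before $g_n$. The walk may make arbitrarily long excursions there, at the critical fugacity and at no charge. We do not estimate these excursions. We leave them untouched, and modify only the upper part of the walk until it becomes a half-space walk.

\subsection{Statement of the main results}

Put
$$\theta_d=\frac{2d}{2d+1},\qquad \kappa=4d(d+1).$$
Our main estimate is uniform in the length of the walk.

\begin{theorem}\label{th:bound}
For all $n\geq0$ and $k\geq2$,
$$\Pb_n(A_n\leq k)\leq\exp\big(Ck^{\theta_d}\log k\big)\,\Pb_n(g_n=0).$$
\end{theorem}

Let $F$ be a non-negative function on finite self-avoiding walks, and write $F_n=F(X_0,\dots,X_n)$. We call $F$ \emph{admissible} if there are $\theta>\theta_d$ and $0\leq\lambda<1/\kappa$ such that, for every walk,
\begin{equation}\label{eq:adm}
F_n\leq C\big(e^{-A_n^{\theta}}+\lambda^{S_n}\big).
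\end{equation}
No monotonicity is required. Define a measure on infinite self-avoiding walks by
\begin{equation}\label{eq:W}
\W(G)=\sum_{\gamma}\mu^{-|\gamma|}\,\K\big[G(\gamma\circ X);\ \gamma\circ X\text{ is self-avoiding}\big].
\end{equation}
The sum runs over the finite self-avoiding walks from $0$ that end at height $0$, including the walk of length zero. In the term indexed by $\gamma$ we have $g=|\gamma|$, so $\W$ is $\sigma$-finite.

\begin{theorem}\label{th:equi}
If $F$ is admissible, then $\W(F_g)<\infty$ and
$$\lim_{n\to\infty}\frac{\E_n[F_{g_n}]}{\Pb_n(g_n=0)}=\W(F_g).$$
\end{theorem}

\begin{theorem}\label{th:penal}
Let $F$ be admissible, with $\W(F_g)>0$. Then $\Gamma_n=F_{g_n}$ satisfies the penalization principle, with limit
$$\Q^{(F)}=\frac{F_g}{\W(F_g)}\cdot\W .$$
Moreover:
\begin{enumerate}
\item For every $j\geq0$, the penalized law of $(g_n,X_0,\dots,X_{(g_n+j)\wedge n})$ converges in total variation to the law of $(g,X_0,\dots,X_{g+j})$ under $\Q^{(F)}$. In particular $g_n$, $A_n$ and $S_n$ converge in law to finite limits.
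\item On $\F_k$, the density of $\Q^{(F)}$ with respect to $\Pb$ is the martingale
$$M_k=\Big(\frac{2d}{\mu}\Big)^k\frac{\Phi(X_0,\dots,X_k)}{\W(F_g)},$$
where $\Phi(\gamma)=\W\big[F_g(\gamma\circ X);\ \gamma\circ X\text{ is self-avoiding}\big]$.
\item Under $\Q^{(F)}$, the time $g$ is finite. Given $(X_0,\dots,X_g)=\gamma$, the rest of the path is Kesten's walk, started at the end of $\gamma$ and conditioned to avoid $\gamma$. This law does not involve $F$, and $X_n^1\to-\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:Gibbs} below characterizes $\W$ without any reference to penalization.

\begin{remark}
These statements are modelled on those of \cite{NRY} and \cite{Pro}. The probability $\Pb_n(g_n=0)$ takes the place of the tail of the L\'evy measure, and $\K$ that of the diffusion conditioned to avoid a level. The regularity assumed of that tail in \cite{SV,Pro} is replaced by Theorem \ref{th:bound}, so no hypothesis on the process is left.
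\end{remark}

\begin{remark}
We fall short of the unpenalized walk: the case $\Gamma_n=1$ is not settled here. Nor do we treat weights that depend only on the number of visits to the hyperplane $\{x^1=0\}$, or the weights $e^{-\varepsilon S_n}$ for small $\varepsilon$. We do not expect the exponent $\theta_d$ to be optimal.
\end{remark}

\begin{example}\label{ex}
Since $A_{g_n}=A_n$ and $S_{g_n}=S_n$, the following weights are covered.
\begin{enumerate}[$\bullet$]
\item \emph{Two solvents.} Take $\Gamma_n=e^{-\varepsilon A_n}$, with any $\varepsilon>0$. Applying Theorem \ref{th:equi} also with $\varepsilon-\varepsilon'$, we see that the penalized expectation of $e^{\varepsilon'A_n}$ converges for every $\varepsilon'<\varepsilon$.
\item \emph{A contrast that vanishes at infinity.} Take $\Gamma_n=\exp(-\sum_{i\leq n}V(X_i))$. Here $V=0$ on $\{x^1<0\}$ and $V(x)\geq c(1+x^1)^{-a}$ on $\{x^1\geq0\}$, with $c>0$ and $0\leq a<1/(2d+1)$. The sum in the exponent is then at least $cA_n^{1-a}$.
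\item \emph{Supremum and last passage time.} Take $\Gamma_n=\varphi(S_n)$ with $\varphi$ finitely supported, or $\Gamma_n=\varphi(g_n)$ with $\varphi(k)\leq Ce^{-k^\theta}$ for some $\theta\in(\theta_d,1]$. The first choice includes the walk started at any given distance from an impenetrable wall.
\end{enumerate}
Random copolymers are treated in Example \ref{ex:cop}.
\end{example}

\subsection{Organization}

\begin{enumerate}[$\bullet$]
\item Section 2 recalls the results we use and introduces a local move of the origin of a walk.
\item Section 3 proves Theorems \ref{th:bound} and \ref{th:equi}.
\item Section 4 proves the convergence in Theorem \ref{th:penal}, together with Points 1 and 3.
\item Section 5 characterizes $\W$, which gives Point 2.
\end{enumerate}

\section{Preliminaries}

The \emph{mass} of a set $E$ of finite walks, taken up to translation, is $m(E)=\sum_{\omega\in E}\mu^{-|\omega|}$.

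A \emph{bridge} is a half-space walk of positive length whose last vertex has minimal height. Its \emph{span} is the difference between the heights of its two ends. A time $r\geq1$ is a \emph{renewal time} of a half-space walk $\omega$ if $(\omega_0,\dots,\omega_r)$ is a bridge and all later vertices lie strictly below $\omega_r$. A bridge is \emph{irreducible} if its length is its only renewal time. Every bridge is, in a unique way, a concatenation of irreducible bridges.

We use the following known facts, valid for all $d\geq2$.

\medskip
\noindent$\bullet$ (Hammersley and Welsh \cite{HW}; see \cite[Section 3.1]{MS}.) We have
\begin{equation}\label{eq:HW}
\mu^n\leq c_n\leq e^{C\sqrt n}\mu^n .
\end{equation}
Their proof uses the following decomposition. Cut a half-space walk at the last time it attains its minimal height, cut the remainder at the last time it attains its maximal height, and so on. Up to reflection, the pieces are bridges with strictly decreasing spans, and they determine the walk.

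\medskip
\noindent$\bullet$ (Kesten \cite{Kes}; see \cite[(4.2.4)]{MS}.) The irreducible bridges have total mass $1$. The law $\K$ is that of the concatenation of independent irreducible bridges, each equal to $b$ with probability $\mu^{-|b|}$. Consequently the bridges of a given span $T$ have mass at most $1$, since this mass is the $\K$-probability of a renewal at height $-T$.

\medskip
\noindent$\bullet$ (Lawler, Schramm and Werner \cite[Appendix]{LSW}; see also \cite{DGKLP}.) We have
\begin{equation}\label{eq:ratio}
h_{n+1}/h_n\longrightarrow\mu .
\end{equation}

\medskip
Adding a first step to a half-space walk, and cutting such a walk in two, give respectively
\begin{equation}\label{eq:h}
h_n\leq h_{n+1},\qquad h_{n+j}\leq c_j\,h_n .
\end{equation}

We shall need the convergence to $\K$ in the following form.

\begin{lemma}[\cite{LSW}]\label{lem:K}
Fix $j\geq1$. With probability tending to $1$, a uniform half-space walk of length $n$ has at least $j$ renewal times. The law of its part up to the $j$th one converges in total variation to the corresponding law under $\K$.
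\end{lemma}

\begin{proof}
Let $b$ be a concatenation of $j$ irreducible bridges. For $n\geq|b|$, exactly $h_{n-|b|}$ walks have $b$ as their part up to the $j$th renewal time. By \eqref{eq:ratio}, their proportion tends to $\mu^{-|b|}$. These limits add up to $1$.
\end{proof}

We now describe how to move the origin of a walk, that is, its first vertex. Walks are not translated during these operations. Let $\omega$ be a self-avoiding walk with origin $x$, let $e$ be a unit vector of $\Z^d$, and put $y=x+e$. The \emph{elementary move in direction $e$} is one of the following.
\begin{enumerate}[(a)]
\item If $y$ is not on $\omega$, add $y$ as a new first vertex.
\item If $y=\omega_1$, delete $x$.
\item If $y=\omega_i$ with $i\geq2$, replace $\omega$ by $(\omega_{i-1},\omega_{i-2},\dots,\omega_0,\omega_i,\dots,\omega_n)$.
\end{enumerate}
Case (c) is the backbite move of polymer simulations \cite{Man}. It adds the edge $\{x,y\}$ and removes the edge $\{y,z\}$, where $z=\omega_{i-1}$ is the new origin. The \emph{label} of a move is its type, together with $z-y$ in case (c).

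\begin{lemma}\label{lem:move}
An elementary move in direction $e$ produces a self-avoiding walk with the same last vertex, and changes the length by at most $1$. Moreover:
\begin{enumerate}[$i)$]
\item The coordinate of the origin in direction $e$ increases by $1$ or $2$.
\item Every vertex or edge that is added or removed lies, in direction $e$, between the old and the new origin (inclusive).
\item There are at most $2d+1$ labels. The new walk and the label determine the old walk.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (c), $z$ is a neighbour of $y$ other than $x=y-e$, so $\langle z,e\rangle\geq\langle y,e\rangle$. This gives $i)$, $ii)$ and the number of labels. A move of type (c) is undone by the same operation, applied to the origin $z$ and its neighbour $y$. The other two types are clearly invertible.
\end{proof}

\section{Study of asymptotics}

\subsection{Walks with a bounded supremum}

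\begin{proposition}\label{prop:S}
For all $D,n\geq0$,
\begin{equation}\label{eq:S}
\#\{\omega\in\SA_n:S_n\leq D\}\leq2d\,\kappa^Dh_n .
\end{equation}
Moreover, for each fixed $D$,
\begin{equation}\label{eq:tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{h_n}\#\{\omega\in\SA_n:S_n\leq D,\ g_n>k\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $S_n(\omega)\leq D$. Apply elementary moves in direction $e_1$ as long as the origin has height less than $D$. These moves create no vertex above height $D$. Hence, after at most $D$ of them, the origin has height exactly $D$. Adding a first vertex at height $D+1$ gives a half-space walk $\omega'$, whose length $n'$ satisfies $n-D<n'\leq n+D+1$.

There are at most $(2d+2)^D$ possible words of labels. The word determines $n'-n$. Together with $\omega'$, known up to translation, it also determines $\omega$. By \eqref{eq:h}, $h_{n'}\leq(2d)^{D+1}h_n$, and \eqref{eq:S} follows.

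Suppose now that $\omega'$ has a $(D+2)$th renewal time $r$, and that $r\leq k$. From time $r$ on, $\omega'$ stays at negative heights. The moves changed nothing at negative heights, and they kept the last vertex. So the last $n'-r$ steps of $\omega'$ are also the last $n'-r$ steps of $\omega$. This gives
$$g_n(\omega)<n-(n'-r)<k+D.$$
Thus, if $g_n(\omega)\geq k+D$, the walk $\omega'$ has fewer than $D+2$ renewal times in $[1,k]$. By Lemma \ref{lem:K},
$$\limsup_{n\to\infty}\frac1{h_n}\#\{S_n\leq D,\ g_n\geq k+D\}\leq2d\,\kappa^D\,\K(\tau_{D+2}>k),$$
where $\tau_{D+2}$ is the $(D+2)$th renewal time. The right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:bound}}

The argument above pays a constant factor for each unit of distance travelled by the origin. To do better, we move the origin through empty regions along bridges whose total mass is not too small. Throughout this subsection, $q\geq2$ is an integer and $t=q^2$. Constants do not depend on $q$.

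\subsubsection{A family of confined bridges}

\begin{lemma}\label{lem:block}
There exist integers $T\in[q,4t]$ and $\ell\leq Cq^{2d}$, and a set $\B$ of bridges of length $\ell$ from $0$ to $-Te_1$, all contained in $[-4t,4t]^d$, such that
$$m(\B)\geq\exp\Big(-C\,\frac{T\log q}{q}\Big).$$
\end{lemma}

\begin{proof}
For $1\leq s\leq2t$, let $b_s\leq1$ be the mass of the bridges from $0$ that have span $s$ and stay in $[-2t,2t]^d$. We claim that, for some $s\geq q$,
\begin{equation}\label{eq:bs}
b_s\geq\exp(-Cs\log q/q).
\end{equation}

If $\sum_sb_s\geq2q$, then $\sum_{s>q}b_s\geq q$. Some $s>q$ therefore has $b_s\geq q/(2t)=1/(2q)$, and \eqref{eq:bs} holds.

Suppose that $\sum_sb_s<2q$. Let $\varphi$ be the mass of the self-avoiding walks from $0$ that end at their first visit to $\{\|x\|_\infty=t\}$. We have $\varphi\geq1$, by the classical Simon--Lieb argument. Indeed, cut an arbitrary walk each time it reaches $\ell^\infty$-distance $t$ from the previous cut point. If $\varphi<1$, this shows that $\sum_nc_n\mu^{-n}<\infty$, contrary to \eqref{eq:HW}.

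By symmetry, those of these walks that end at height $t$ have mass at least $1/(2d)$. Their time reversals are half-space walks of $\ell^\infty$-diameter at most $2t$. In their Hammersley--Welsh decomposition, the first bridge has span at least $t$. Hence
$$\frac1{2d}\leq\Big(\sum_{s\geq t}b_s\Big)\prod_s(1+b_s)\leq e^{2q}\sum_{s\geq t}b_s .$$
So some $s\geq t=q^2$ has $b_s\geq e^{-Cq}$, and \eqref{eq:bs} holds again.

Fix such an $s$. There are at most $q^C$ choices for the length and the endpoint of a bridge counted by $b_s$. Hence some subset $\B_0$, on which both are constant, has mass at least $q^{-C}b_s$. Let $\sigma(x)=(x^1,-x^2,\dots,-x^d)$, and put
$$\B=\{\gamma\circ\sigma(\gamma'):\gamma,\gamma'\in\B_0\},\qquad T=2s .$$
Then $m(\B)=m(\B_0)^2$ and $\ell\leq2(4t+1)^d$. The factor $q^{-C}$ is absorbed in the stated bound because $s\geq q$.
\end{proof}

We fix $T$, $\ell$ and $\B$ from now on. A \emph{block move in direction $e$}, applied to a walk with origin $x$, is defined as follows. Choose an element of $\B$ and map it, by a fixed lattice symmetry and a translation, to a path from $x$ to $x+Te$. Place the time reversal of this path at the beginning of the walk. The new origin is $x+Te$, and every new vertex $y$ satisfies
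\begin{equation}\label{eq:box}
0<\langle y-x,e\rangle\leq T,\qquad\|y-x\|_\infty\leq4t .
\end{equation}
If the region \eqref{eq:box} contains no vertex of the walk, all $|\B|$ choices give self-avoiding walks. The old walk and the chosen block can be read from the new walk.

\subsubsection{Bringing the origin to the top}

Put $k=q^{2d+1}$. We shall prove that
\begin{equation}\label{eq:goal}
\#\{\omega\in\SA_n:A_n\leq k\}\leq\exp\big(Cq^{2d}\log q\big)\,h_n .
\end{equation}
Theorem \ref{th:bound} follows by choosing $q$ as small as possible.

Let $\omega\in\SA_n$ satisfy $A_n\leq k$, and set $r=q+4t+1$. We turn $\omega$ into a half-space walk in four steps. We first open an almost empty horizontal slab, and bring the origin into it. The origin then travels inside the slab until nothing lies above it, and finally it goes up.

\medskip
\noindent\textbf{Step 1: opening a slab.}
Fewer than $k$ edges of $\omega$ have both ends at non-negative heights. Hence there is a smallest $j\in[0,q^{2d})$ such that the number $N$ of edges between heights $j$ and $j+1$ is at most $q$. Raise by $2r$ all the vertices of height at least $j+1$. Replace each of these $N$ edges by a vertical segment from height $j$ to height $j+2r+1$, which we call a \emph{pillar}.

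The result is a self-avoiding walk from $0$, of length $n+2rN$. Together with $j$, it determines $\omega$. It meets the slab
$$\Delta=\{x:\ j<x^1\leq j+2r\}$$
only along the pillars.

Let $U$ be the set of its vertices above $\Delta$. This set has at most $k$ points, and it is the union of at most $N$ subwalks, each starting at the top of a pillar. In particular its heights are at most $j+2r+k$. The top of every pillar belongs to $U$. The set $U$ will not be modified again.

\medskip
\noindent\textbf{Step 2: entering the slab.}
Apply elementary moves in direction $e_1$ until the origin has height at least $j+r$. By Lemma \ref{lem:move}, at each stage the vertices higher than the current origin, and the edges incident to them, are as they were after Step 1.

A move made from a height less than $j$ leads to a height at most $j+1$. Consider a move from an origin $x$ with $j\leq x^1<j+r$. If $y=x+e_1$ is on the walk, then $y$ is on a pillar, and the edge $\{x,y\}$ of that pillar is still present. So $y$ is the second vertex of the walk. The move is therefore of type (a) or (b), and the new origin is $y$.

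It follows that the origin arrives exactly at height $j+r$, after at most $j+r$ moves. Inside $\Delta$, only the vertical line through the origin has been altered.

\medskip
\noindent\textbf{Step 3: travelling in the slab.}
Let $v$ be the second coordinate of the origin. The second coordinates of the points of $U$ form a union of at most $N$ integer intervals, with at most $k$ points in all. Hence there is a smallest integer $u$ such that
\begin{equation}\label{eq:u}
v<u\leq v+k+8tN+1,\qquad|y^2-u|>4t\quad\text{for all }y\in U .
\end{equation}
In particular, no pillar has second coordinate $u$.

As long as the origin $x$ satisfies $x^2<u-1$, apply the following rule.
\begin{quote}
If $x^2+T\leq u-1$ and no pillar has its second coordinate in $(x^2,x^2+T]$, make a block move in direction $e_2$. Otherwise make an elementary move in direction $e_2$.
\end{quote}
We claim that two properties hold at every stage.
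\begin{enumerate}[$i)$]
\item The only vertices of the walk in $\Delta\cap\{y:y^2>x^2\}$ are those of the pillars, and each of them still has its two vertical edges.
\item $|x^1-(j+r)|$ is at most the number of pillars with second coordinate in $(v,x^2]$. In particular it is at most $q$.
\end{enumerate}
Both hold initially, by Step 2.

For a block move, property $ii)$ and the choice of $r$ show that the region \eqref{eq:box} lies in $\Delta$. By $i)$ and the rule, this region is empty. So every block is allowed, and both properties persist.

For an elementary move, put $y=x+e_2$. If $y$ is not on the walk, the move is of type (a). Otherwise $y$ is on a pillar, and its two neighbours along the walk are $y\pm e_1$. The move is then of type (c), and the new origin is one of these two points. In both cases $x^2$ increases by exactly $1$, and both properties persist. This proves the claim.

The rule prescribes an elementary move only when $x^2$ is within distance $T$ to the left of $u-1$, or of the second coordinate of a pillar. There are therefore at most $(N+1)T$ elementary moves. By \eqref{eq:u}, there are at most $(k+8tN)/T$ block moves.

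When $x^2=u-1$, make one more elementary move in direction $e_2$. It is of type (a). By $i)$, the new origin is the only vertex of the walk in $\Delta$ with second coordinate $u$.

\medskip
\noindent\textbf{Step 4: going up.}
Make elementary moves in direction $e_1$ until the origin has height $j+2r$. There are at most $2r$ of them, all of type (a).

Then make $\lceil k/T\rceil$ block moves in direction $e_1$. The new vertices lie above $\Delta$, and their second coordinates are within $4t$ of $u$. They avoid $U$ by \eqref{eq:u}, and different blocks occupy different heights. So every choice of blocks is allowed.

The origin now has height at least $j+2r+k$, and no vertex is higher. A last elementary move in direction $e_1$ produces a half-space walk $\omega'$.

\subsubsection{Counting}

The \emph{record} of $\omega$ consists of $j$, $N$ and the word that lists the successive moves. Each letter gives the direction of a move, and either its label or the symbol ``block''. The record does not depend on the blocks chosen. Indeed, a block has prescribed ends, and no later move is directed at one of its vertices.

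Let $E$ be the number of elementary moves, let $p$ be the number of block moves, and put $J=2rN+E$. Recall that $N\leq q$, $r\leq Cq^2$, $q\leq T\leq4q^2$ and $d\geq2$. The four steps give
\begin{equation}\label{eq:sizes}
\begin{gathered}
J\leq q^{2d}+Cq^3\leq Cq^{2d},\qquad pT\leq Cq^{2d+1},\\
p\leq Cq^{2d},\qquad p\ell\leq Cq^{4d}.
\end{gathered}
\end{equation}
The alphabet has bounded size, so there are at most $\exp(Cq^{2d})$ records.

Fix a record, and let $\mathcal E$ be the set of walks $\omega$ that have this record. From $\omega'$, known up to translation, we can undo the moves one at a time and read off the blocks. We then translate the origin to $0$ and close the slab. So the map
$$(\omega,\text{ chosen blocks})\longmapsto\omega'$$
is injective on $\mathcal E\times\B^p$. Its images have a common length, which is at most $n+J+p\ell$. By \eqref{eq:h} and \eqref{eq:HW},
$$|\mathcal E|\,|\B|^p\leq h_n\,\mu^{J+p\ell}\,e^{C\sqrt{J+p\ell}} .$$
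Since $|\B|=\mu^{\ell}m(\B)$, Lemma \ref{lem:block} and \eqref{eq:sizes} yield
$$\frac{|\mathcal E|}{h_n}\leq\mu^J\,e^{C\sqrt{J+p\ell}}\exp\Big(C\,\frac{pT\log q}{q}\Big)\leq\exp\big(Cq^{2d}\log q\big).$$
Summing over the records proves \eqref{eq:goal}, and hence Theorem \ref{th:bound}.\qed

\subsection{Proof of Theorem \ref{th:equi}}

We first identify the contribution of a given path up to the last passage time.

\begin{lemma}\label{lem:local}
Let $\gamma$ be a self-avoiding walk from $0$ that ends at height $0$. Let $j\geq0$, and let $\Lambda$ be the event that the first $|\gamma|+j$ steps form a prescribed extension of $\gamma$. Then
$$\frac1{h_n}\#\{\omega\in\SA_n\cap\Lambda:\ g_n=|\gamma|\}\xrightarrow[n\to\infty]{}\W(\Lambda,\ g=|\gamma|).$$
\end{lemma}

\begin{proof}
The walks counted are of the form $\gamma\circ\eta$, where $\eta$ is a half-space walk of length $n-|\gamma|$. The constraints are that $\eta$ has prescribed first $j$ steps and that $\gamma\circ\eta$ is self-avoiding.

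Let $i=j+|\gamma|+1$. The $i$th renewal time of $\eta$ is at least $i$, and from that time on $\eta$ lies below every vertex of $\gamma$. Both constraints are thus determined by the first $i$ irreducible bridges of $\eta$. The result follows from Lemma \ref{lem:K}, the limit $h_{n-|\gamma|}/h_n\to\mu^{-|\gamma|}$, and \eqref{eq:W}.
\end{proof}

Next we show that late visits to the upper half-space are negligible.

\begin{lemma}\label{lem:tail}
If $F$ is admissible, then $h_n^{-1}\sum_{\omega\in\SA_n}F_{g_n}$ is bounded in $n$, and
$$\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{h_n}\sum_{\omega\in\SA_n}F_{g_n}1_{\{g_n>k\}}=0 .$$
\end{lemma}

\begin{proof}
Let $D\geq0$. On $\{S_n>D\}$ we have $A_n>D+1$. By \eqref{eq:adm}, Theorem \ref{th:bound} and \eqref{eq:S},
$$\frac1{h_n}\sum_{\omega\in\SA_n}F_{g_n}1_{\{S_n>D\}}\leq C\sum_{i>D+1}e^{-i^\theta+Ci^{\theta_d}\log i}+C\sum_{i>D}(\kappa\lambda)^i .$$
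The right-hand side is finite and independent of $n$, and it tends to $0$ as $D\to\infty$. The function $F$ is bounded, so the contribution of $\{S_n\leq D\}$ is controlled by \eqref{eq:S} and \eqref{eq:tight}. Let $n$, then $k$, then $D$ tend to infinity.
\end{proof}

When $g_n\leq k<n$, the vertex $X_{g_n}$ has height $0$, and there are finitely many possibilities for $(X_0,\dots,X_{g_n})$. Lemma \ref{lem:local} with $j=0$ gives
$$\frac1{h_n}\sum_{\omega\in\SA_n}F_{g_n}1_{\{g_n\leq k\}}\xrightarrow[n\to\infty]{}\W(F_g;\,g\leq k).$$
By the first assertion of Lemma \ref{lem:tail}, these limits are bounded in $k$, so $\W(F_g)<\infty$. By the second,
$$\frac1{h_n}\sum_{\omega\in\SA_n}F_{g_n}\longrightarrow\W(F_g).$$
The left-hand side equals $\E_n[F_{g_n}]/\Pb_n(g_n=0)$, which proves Theorem \ref{th:equi}.\qed

\section{The penalization principle}

Let $\gamma$, $j$ and $\Lambda$ be as in Lemma \ref{lem:local}. On $\Lambda\cap\{g_n=|\gamma|\}$, the weight equals $F(\gamma)$. That lemma and Theorem \ref{th:equi} give
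$$\frac{\E_n\big[F_{g_n};\,\Lambda,\ g_n=|\gamma|\big]}{\E_n[F_{g_n}]}\longrightarrow\frac{F(\gamma)\,\W(\Lambda,\ g=|\gamma|)}{\W(F_g)}=\Q^{(F)}(\Lambda,\ g=|\gamma|).$$
For fixed $j$, the pairs $(\gamma,\Lambda)$ form a countable set, and these limits add up to $1$. By Scheff\'e's lemma the convergence holds in total variation. This is Point 1 of Theorem \ref{th:penal}. Taking $j=k$ gives convergence on $\F_k$, which is the penalization principle.

Point 3 can be read from \eqref{eq:W}, because $F_g$ is constant on each term of that sum.\qed

\begin{example}\label{ex:cop}
Consider the self-avoiding random copolymer. Let $(\xi_i)_{i\geq0}$ be i.i.d.\ real random variables with $\mathbf E[e^{\xi_0}]=e^{-\varepsilon}<1$, and put
$$F^\xi_n=\exp\Big(\sum_{i\leq n}\xi_i\,1_{\{X_i^1\geq0\}}\Big).$$
Then $F^\xi_{g_n}=F^\xi_n$ and $\mathbf E[F_n^\xi]=e^{-\varepsilon A_n}$.

By Lemma \ref{lem:local}, the contribution of $\{g_n\leq k\}$ to $h_n^{-1}\sum_\omega F^\xi_n$ converges in $L^1(\mathbf P)$: it is a finite sum of integrable variables with convergent deterministic coefficients. The mean of the remaining contribution is controlled by Lemma \ref{lem:tail}, applied to $e^{-\varepsilon A_n}$. Hence
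$$\frac1{h_n}\sum_{\omega\in\SA_n}F_n^\xi\longrightarrow\W(F_g^\xi)\qquad\text{in }L^1(\mathbf P),$$
and the limit is at least $e^{\xi_0}>0$.

The same argument applies with the indicator of any $\Lambda\in\F_k$ inserted. So the quenched polymer measures converge, in $\mathbf P$-probability, to $F_g^\xi\cdot\W/\W(F_g^\xi)$. The quenched number of monomers in the upper solvent is tight in probability.
\end{example}

\section{A characterization of $\W$}

Formula \eqref{eq:W} singles out the height $0$. The next result shows that this choice only matters through a normalization. Applied to $G=F_g$, it gives
$$\Q^{(F)}\big((X_0,\dots,X_k)=\gamma\big)=\frac{\mu^{-k}\,\Phi(\gamma)}{\W(F_g)},$$
which is Point 2 of Theorem \ref{th:penal}.

\begin{theorem}\label{th:Gibbs}
The measure $\W$ is the only measure on infinite self-avoiding walks from $0$ that is carried by $\{g<\infty\}$, gives mass $1$ to $\{g=0\}$, and satisfies
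\begin{equation}\label{eq:Gibbs}
\W\big[G(X);\,(X_0,\dots,X_k)=\gamma\big]=\mu^{-k}\,\W\big[G(\gamma\circ X);\ \gamma\circ X\text{ is self-avoiding}\big]
\end{equation}
for every $k$, every $\gamma\in\SA_k$ and every measurable $G\geq0$.
\end{theorem}

\begin{proof}
Call a finite self-avoiding walk $\zeta$ from $0$ \emph{exposed} if its last vertex has minimal height. For such a walk, let $\mathcal C(\zeta)$ be the set of paths $\zeta\circ\eta$, where $\eta$ is an infinite half-space walk. All these paths are self-avoiding. We claim that
\begin{equation}\label{eq:C}
\W\big[G;\,\mathcal C(\zeta)\big]=\mu^{-|\zeta|}\,\K\big[G(\zeta\circ X)\big].
\end{equation}
If $\zeta$ ends at height $0$, this is the definition \eqref{eq:W}. Otherwise, cutting $\zeta$ at its last visit to height $0$ gives $\zeta=\gamma'\circ b$, where $b$ is a bridge. By the definition of $\K$,
$$\K\big[G;\,\mathcal C(b)\big]=\mu^{-|b|}\,\K\big[G(b\circ X)\big],$$
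and \eqref{eq:C} follows from the term of \eqref{eq:W} indexed by $\gamma'$.

Now fix $\gamma\in\SA_k$, and regard both sides of \eqref{eq:Gibbs} as measures integrating $G$. Almost every path under $\K$ has infinitely many renewal times, at heights tending to $-\infty$. Both measures are therefore carried by the countable union of the sets $\mathcal C(\gamma\circ\zeta)$, where $\gamma\circ\zeta$ is self-avoiding and both $\zeta$ and $\gamma\circ\zeta$ are exposed. By \eqref{eq:C}, their restrictions to such a set are both given by
$$G\longmapsto\mu^{-k-|\zeta|}\,\K\big[G(\gamma\circ\zeta\circ X)\big].$$
This proves \eqref{eq:Gibbs}. The other two properties are clear from \eqref{eq:W}.

Conversely, let $\W'$ have the three properties, and let $\K'$ be its restriction to $\{g=0\}$, which is a probability. If $b$ is a concatenation of $j$ irreducible bridges, then \eqref{eq:Gibbs} gives $\K'(\mathcal C(b))=\mu^{-|b|}$. For fixed $j$ these sets are disjoint, and their probabilities add up to $1$ by Kesten's relation. So the first $j$ irreducible bridges have the same law under $\K'$ as under $\K$. Hence $\K'=\K$.

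Finally, let $\gamma$ end at height $0$, and apply \eqref{eq:Gibbs} to functions supported on $\{g=|\gamma|\}$. This shows that $\W'$ agrees with the term of \eqref{eq:W} indexed by $\gamma$. Since $g<\infty$ almost everywhere for $\W'$, we conclude that $\W'=\W$.
\end{proof}

\end{document}
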